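\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Riesz Transforms of Totally Irregular Measures]{A short proof that potential dependent Riesz transforms are unbounded for totally irregular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E_A^V$ be the fundamental solution of $-\dv A\nabla+V$ on $\R^d$, $d\geq3$, where $A$ is elliptic and H\"older continuous and $V\in RH_d$. Bailey, Morris and Reguera showed that the singular integral with kernel $\nabla_1\E_A^V$ is unbounded on $L^2(\mu)$ whenever $\mu$ is totally irregular. We give a short proof that assumes no earlier unboundedness theorem, not even for the Laplacian. A single linear complementarity problem, solved by the contraction principle, replaces the multiscale decomposition and the nonlinear extremal problem of the previous proofs.
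\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$ and $n:=d-1$. The $n$-dimensional Riesz transform associated with a Borel measure $\mu$ on $\R^d$ is given formally by
$$
R_\mu f(x):=\int\frac{x-y}{|x-y|^{d}}f(y)\,d\mu(y).
$$
Its boundedness on $L^2(\mu)$ restricts the geometry of $\mu$. For Ahlfors regular measures it forces uniform rectifiability, as shown by Nazarov, Tolsa and Volberg \cite{NTV} after the planar work of Mattila, Melnikov and Verdera \cite{MMV}. At the opposite extreme are the \emph{totally irregular} measures. These are the non-zero measures whose densities
$$
\Theta^{*}(x,\mu):=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^{n}},\qquad
\Theta_{*}(x,\mu):=\liminf_{r\to0}\frac{\mu(B(x,r))}{r^{n}}
$$
satisfy $0=\Theta_*(x,\mu)<\Theta^*(x,\mu)<\infty$ for $\mu$-almost every $x$. Eiderman, Nazarov and Volberg \cite{ENV} proved that $R_\mu$ is unbounded for every such measure.

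Up to a constant, the Riesz kernel is the gradient of the fundamental solution of the Laplacian, so the same question can be asked for
$$
L_A^V:=-\dv A\nabla+V.
$$
Here $A$ is a bounded real $d\times d$ matrix function, not necessarily symmetric, and there are constants $\lambda,\Lambda,\alpha,C_A>0$ with
\begin{equation}\label{eq:A}
\lambda|\xi|^2\leq A(x)\xi\cdot\xi\leq\Lambda|\xi|^2,\qquad |A(x)-A(y)|\leq C_A|x-y|^\alpha
\end{equation}
for all $x,y,\xi\in\R^d$. The potential $V\geq0$ is locally integrable and lies in the reverse H\"older class $RH_d$, meaning that $(\fint_BV^d)^{1/d}\leq C\fint_BV$ uniformly over balls $B$. Write $\E_A^V$ for the fundamental solution and $\nabla_1$ for the gradient in its first variable. The adapted Riesz transform $T^V_{A,\mu}$ is called bounded on $L^2(\mu)$ if its truncations
$$
T^V_{A,\mu,t}f(x):=\int_{|x-y|>t}\nabla_1\E_A^V(x,y)f(y)\,d\mu(y),\qquad t>0,
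$$
are bounded on $L^2(\mu)$ uniformly in $t$. Our aim is a simple proof of the following theorem of Bailey, Morris and Reguera \cite[Theorem~1.1]{BMR}.

\begin{thm}\label{thm:Main}
Let $d\geq3$, let $A$ satisfy \eqref{eq:A} and let $V\in RH_d$. If $\mu$ is a totally irregular measure on $\R^d$, then $T^V_{A,\mu}$ is not bounded on $L^2(\mu)$.
\end{thm}

The case $V\equiv0$ is due to Conde-Alonso, Mourgoglou and Tolsa \cite{CMT}. The proofs in \cite{ENV}, \cite{CMT} and \cite{BMR} all build many alternating generations of high and low density cells and use orthogonality between the generations. A lower bound for each generation is then obtained by passing to an absolutely continuous measure and minimising a nonlinear functional. The second argument in \cite{BMR} imports this lower bound from \cite{CMT}. For $V\equiv0$, Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT} later reduced the problem to the theorem of \cite{ENV}, by means of Tolsa's characterisation \cite{Tolsa} of the measures with bounded Riesz transform.

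The proof below uses none of these results. It needs no dyadic lattice, orthogonality, auxiliary measure or non-homogeneous Calder\'on--Zygmund theory, and no critical radius function or exponential decay. We quote only the existence and basic properties of $\E_A^V$, Gehring's lemma, the interior Schauder estimate, and the standard covering and differentiation theorems.

Here is the idea. Suppose that the transform is bounded. One scalar component of its adjoint defines an operator $K$ on $L^2(\mu)$, and also a potential $Pf$ off the support of $\mu$. On a small set $K$ is almost antisymmetric, so $K+\eps$ is coercive and we can solve the complementarity problem
$$
f\geq0,\qquad Kf+\eps f\geq1,\qquad Kf+\eps f=1\ \text{ where }f>0.
$$
In particular $Kf\leq1$ wherever $f\mu$ has mass. Using low density balls and the maximum principle, we obtain from a slight perturbation of this problem a function $f\geq0$ with $Pf\leq1\leq Kf+\eps f$. Thus the jump from $Kf$ to $Pf$ is at most $\eps f$. At a Lebesgue point $x$ this jump is $f(x)$ times the jump from $K1$ to $P1$, which is therefore at most $\eps$. On the other hand, the equation shows that positive upper density produces a jump of definite size in some component.

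Several ingredients come from earlier work. Low density balls with thin boundaries, the maximum principle, maximal function bounds for error terms, and testing against bump functions at high density scales all appear in \cite{ENV}. The maximum principle for the adjoint kernel and the use of approximate antisymmetry are from \cite{CMT} and \cite{BMR}. The latter rests on freezing the coefficients, as in Kenig and Shen \cite{KS}. We prove the estimate we need directly, since \cite{MMPT} points out that the version in \cite{KS} requires further justification for non-periodic coefficients. Weak limits of truncations and their averages over balls were studied by Mattila and Verdera \cite{MV}, and Jaye and Nazarov \cite{JN} gave a different soft approach to the non-integer case of \cite{ENV}. Complementarity problems for non-symmetric coercive operators are solved in Lions and Stampacchia \cite{LS}, and an obstacle problem was recently applied to another question on Riesz transforms in \cite{OSS}. What appears to be new here is the use of such a problem for the singular integral itself, in Proposition~\ref{prop:Key}, together with the division by $f(x)$ that ends the proof.

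Section~\ref{sec:Prelim} collects the standard tools, Section~\ref{sec:Kernel} proves the kernel estimates and the maximum principle, and Section~\ref{sec:Proof} proves Theorem~\ref{thm:Main}.

\section{Preliminaries}\label{sec:Prelim}

Fix $A$ and $V$ as in Theorem~\ref{thm:Main}, and abbreviate $L:=L_A^V$, $L^*:=L_{A^*}^V$ and $\E:=\E_A^V$, where $A^*$ is the transpose of $A$. By Gehring's lemma \cite{Gehring}, $V\in L^p_{\loc}(\R^d)$ for some $p\in(d,\infty)$. We fix such a $p$ and put
$$
\gamma:=\min\{\alpha,1-d/p\}\in(0,1).
$$

\begin{notation}
Functions are real-valued, and $u_+:=\max\{u,0\}$. Balls are open, $\overline B$ is the closure of $B$, and $tB$ is its concentric dilate. The symbol $\fint$ denotes an average, and integrals with no measure indicated are Lebesgue integrals. We write $a\lesssim b$ if $a\leq Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. The constant $C$ may depend on $d$, $A$, $V$ and the radius $R$ of a fixed ambient ball, and in Section~\ref{sec:Proof} also on $\mu$.
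\end{notation}

\subsection{Schr\"odinger Operators}

Equations are understood in the weak sense. The fundamental solution is constructed in \cite[Theorem~3.6]{DHM}, and for $V\equiv0$ in \cite[Theorem~3.1]{HK}. It has the following properties.

\begin{thm}\label{thm:Fund}
The function $\E$ is continuous off the diagonal and satisfies $|\E(x,y)|\lesssim|x-y|^{2-d}$ for all $x\neq y$. For each $y$, the function $\E(\cdot,y)$ belongs to $W^{1,1}_{\loc}(\R^d)\cap W^{1,2}_{\loc}(\R^d\setminus\{y\})$, and
\begin{equation}\label{eq:Fund}
\int A\nabla_1\E(\cdot,y)\cdot\nabla\phi+V\E(\cdot,y)\phi=\phi(y)\qquad\text{for all }\phi\in C_c^\infty(\R^d).
\end{equation}
The same statements hold for $\E(y,\cdot)$ with $A^*$ in place of $A$.
\end{thm}

We use the Schauder estimate in the following scaled form.

\begin{lem}\label{lem:Schauder}
Let $B=B(x,r)\subset B(0,R)$, $\Phi\in C^{0,\gamma}(B;\R^d)$ and $g\in L^p(B)$. If $u\in W^{1,2}(B)$ is bounded and $Lu=\dv\Phi+g$ in $B$, then $u\in C^1(B)$ and
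$$
|\nabla u(x)|\lesssim r^{-1}\|u\|_{L^\infty(B)}+\|\Phi\|_{L^\infty(B)}+r^\gamma[\Phi]_{C^{0,\gamma}(B)}+r^{1-d/p}\|g\|_{L^p(B)}.
$$
The same holds for $L^*$.
\end{lem}

\begin{proof}
Rescale $B$ to the unit ball. The rescaled $A$ and $V$ are bounded in $C^{0,\gamma}$ and $L^p$, uniformly in $B$. When $V=g=0$, the claim is the interior $C^{1,\gamma}$ estimate \cite[Theorem~8.32 and Corollary~8.36]{GT}. In general, $g-Vu$ is the divergence of the gradient of its Newtonian potential. The $C^{0,\gamma}$ norm of this gradient is at most $C\|g-Vu\|_{L^p}$, so it can be added to $\Phi$.
\end{proof}

\subsection{Covering and Differentiation}

The next facts follow from Theorems 2.8, 2.12 and 2.19 and Corollary 2.14 of \cite{Mattila}. No doubling condition is needed.

\begin{thm}\label{thm:Measure}
Let $\mu$ be a finite Borel measure on $\R^d$.
\begin{enumerate}
\item If a family of closed balls contains arbitrarily small balls centred at $\mu$-almost every point of a Borel set $E$, then a countable disjoint subfamily covers $\mu$-almost all of $E$.
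\item The operator $M_\mu f(x):=\sup_{r>0}\fint_{B(x,r)}|f|\,d\mu$ is bounded on $L^2(\mu)$.
\item If $f\in L^2(\mu)$, then $\mu$-almost every $x$ is a \emph{Lebesgue point} of $f$, in the sense that $\fint_{B(x,r)}|f-f(x)|^2\,d\mu\to0$ as $r\to0$.
\item For Lebesgue almost every $x$ we have $\limsup_{r\to0}r^{-d}\mu(B(x,r))<\infty$.
\end{enumerate}
\end{thm}

\subsection{A Complementarity Problem}

The following lemma is a special case of the Lions--Stampacchia theorem \cite{LS}. We include the usual proof.

\begin{lem}\label{lem:LCP}
Let $\nu$ be a finite measure and let $G$ be a bounded operator on $L^2(\nu)$ with $\langle Gu,u\rangle\geq c\|u\|^2$ for some $c>0$ and all $u$. Then there is $f\in L^2(\nu)$ with $\|f\|\leq c^{-1}\|1\|$ such that, almost everywhere,
$$
f\geq0,\qquad Gf\geq1,\qquad Gf=1\ \text{ on }\{f>0\}.
$$
\end{lem}

\begin{proof}
For small $t>0$ we have $\|I-tG\|^2\leq1-2tc+t^2\|G\|^2<1$. Hence the map $u\mapsto(u-t(Gu-1))_+$ is a contraction. Its fixed point $f$ has the three pointwise properties, and $c\|f\|^2\leq\langle Gf,f\rangle=\langle1,f\rangle\leq\|1\|\|f\|$.
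\end{proof}

\section{Kernel Estimates}\label{sec:Kernel}

Only local estimates are required, apart from the fact that the kernel tends to zero at infinity. We begin with size and smoothness.

\begin{prop}\label{prop:Size}
The kernel $\nabla_1\E$ is continuous off the diagonal, and for each fixed $x$ it tends to $0$ as $|y|\to\infty$, locally uniformly in $x$. If $x,y,y'\in B(0,R)$, $x\neq y$ and $|y-y'|\leq\frac12|x-y|$, then
\begin{equation}\label{eq:CZ}
|\nabla_1\E(x,y)|\lesssim\frac1{|x-y|^{n}},\qquad
|\nabla_1\E(x,y)-\nabla_1\E(x,y')|\lesssim\frac{|y-y'|}{|x-y|^{d}}.
\end{equation}
\end{prop}

\begin{proof}
Put $r:=|x-y|$. Lemma~\ref{lem:Schauder}, applied to $\E(\cdot,y)$ on $B(x,\min\{1,r/2\})$, gives $|\nabla_1\E(x,y)|\lesssim r^{1-d}+r^{2-d}$ for $x\in B(0,R)$ and every $y\neq x$. This proves the decay and the first estimate. Using $L^*$ gives the same bound for the gradient in the second variable. Consequently $u:=\E(\cdot,y)-\E(\cdot,y')$ satisfies $|u|\lesssim|y-y'|r^{1-d}$ on $B(x,r/4)$. Since $Lu=0$ there, Lemma~\ref{lem:Schauder} gives the second estimate. That estimate and continuity in $x$ imply joint continuity.
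\end{proof}

Next we show that the symmetric part of the kernel is weakly singular.

\begin{prop}\label{prop:Anti}
If $x,y\in B(0,R)$ are distinct, then
\begin{equation}\label{eq:Anti}
|\nabla_1\E(x,y)+\nabla_1\E(y,x)|\lesssim|x-y|^{\gamma-n}.
\end{equation}
\end{prop}

\begin{proof}
The fundamental solution of the constant coefficient operator $-\dv A(y)\nabla$, with pole at $y$, is
$$
\Gamma_y(z)=c_d(\det M)^{-1/2}\big(M^{-1}(z-y)\cdot(z-y)\big)^{1-d/2},\qquad M:=\tfrac12(A(y)+A^*(y)).
$$
Its gradient is odd in $z-y$ and smooth in $M$, so $|\nabla\Gamma_y(x)+\nabla\Gamma_x(y)|\lesssim|x-y|^{\gamma-n}$. It therefore suffices to prove that $w:=\E(\cdot,y)-\Gamma_y$ satisfies
\begin{equation}\label{eq:Freeze}
|\nabla w(x)|\lesssim|x-y|^{\gamma-n}.
\end{equation}

We first estimate $w(\xi)$ for $\xi\in B(0,2R)\setminus\{y\}$. Put $v:=\E(\xi,\cdot)$, and choose $\chi\in C_c^\infty(B(0,4R))$ equal to $1$ on $B(0,3R)$. Testing the equations for $v$ and $\Gamma_y$ against $\chi\Gamma_y$ and $\chi v$ gives
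$$
\Gamma_y(\xi)=\int A\nabla(\chi\Gamma_y)\cdot\nabla v+V\chi\Gamma_yv,\qquad
\E(\xi,y)=\int A(y)\nabla\Gamma_y\cdot\nabla(\chi v).
$$
These test functions are admissible by mollification, because the poles are distinct and each function is $C^1$ away from its pole. Subtract the two identities. The terms containing $\nabla\chi$ are bounded, and $|\nabla v(z)|\lesssim|z-\xi|^{1-d}$ on $B(0,4R)$. Hence
$$
|w(\xi)|\lesssim1+\int_{\R^d}\frac{dz}{|z-y|^{d-1-\gamma}|z-\xi|^{d-1}}
+\int_{B(0,4R)}\frac{V(z)\,dz}{|z-y|^{d-2}|z-\xi|^{d-2}}.
$$
Since $\gamma<1\leq d-2$, the first integral converges, and by scaling it equals $C|\xi-y|^{\gamma+2-d}$. In the second we use $|z-y|^{2-d}\lesssim|z-y|^{1-d}$ and H\"older's inequality to obtain the bound
$$
C\|V\|_{L^p(B(0,4R))}\big\||\cdot-y|^{1-d}|\cdot-\xi|^{2-d}\big\|_{L^{p'}(\R^d)}\lesssim|\xi-y|^{3-d-d/p}.
$$
The last norm is finite because $(d-1)p'<d<(2d-3)p'$. Thus $|w(\xi)|\lesssim|\xi-y|^{\gamma+2-d}$.

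Now let $r:=|x-y|$. On $B(x,r/2)$ we have
$$
Lw=\dv\big((A-A(y))\nabla\Gamma_y\big)-V\Gamma_y.
$$
Each of the four terms on the right-hand side of the estimate in Lemma~\ref{lem:Schauder} is at most $Cr^{\gamma+1-d}$, and \eqref{eq:Freeze} follows.
\end{proof}

The maximum principle holds for potentials formed with the adjoint kernel.

\begin{lem}\label{lem:Max}
Let $e\in\R^d$ and let $\nu$ be a finite measure supported in the interior of a compact set $D$. If
$$
u(x):=\int e\cdot\nabla_1\E(y,x)\,d\nu(y)
$$
satisfies $u\leq1$ on $\partial D$, then $u\leq1$ on $\R^d\setminus D$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:Size}, $u$ is continuous off $\supp\nu$ and vanishes at infinity. Difference quotients and Riemann sums express $u$, locally uniformly off $\supp\nu$, as a limit of linear combinations of functions $\E(y,\cdot)$ with poles near $\supp\nu$. Caccioppoli's inequality then shows that $L^*u=0$ off $\supp\nu$. For $t>1$, the bounded function $\phi:=(u-t)_+\one_{\R^d\setminus D}$ belongs to $W^{1,2}$ and has compact support in $\R^d\setminus D$. Testing with it gives $\lambda\int|\nabla\phi|^2\leq-\int Vu\phi\leq0$, so $\phi=0$.
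\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}

Suppose, for a contradiction, that $\mu$ is totally irregular and $T^V_{A,\mu}$ is bounded on $L^2(\mu)$. Write $\theta(x,r):=r^{-n}\mu(B(x,r))$.

\subsection{Reduction to a Compact Set}

Boundedness passes to restrictions of $\mu$. Almost every point is the centre of a ball of finite measure, so by restricting to a suitable ball we may assume that $\mu$ is finite. For some $m>0$ there is then a compact set $F$ of positive measure on which $\Theta^*(x,\mu)>1/m$ and $\sup_r\theta(x,r)\leq m$. Replace $\mu$ by $\mu|_F$. By Theorem~\ref{thm:Measure}(3), this does not change the densities at $\mu$-almost every point of $F$. Thus there are $\tau,c_0>0$ such that
\begin{equation}\label{eq:Red}
\theta(x,r)\leq c_0\ \text{ for all }x,r,\qquad
\Theta_*(x,\mu)=0\ \text{ and }\ \Theta^*(x,\mu)>\tau\ \text{ for $\mu$-a.e. }x.
\end{equation}
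Moreover, $F$ has Lebesgue measure zero by Theorem~\ref{thm:Measure}(4). Fix $R$ so that $B(0,R)$ contains the $10$-neighbourhood of $F$. Summation over dyadic annuli gives
\begin{equation}\label{eq:Weak}
\int_{|x-y|\leq\rho}|x-y|^{s-n}\,d\mu(y)\lesssim\rho^s\qquad\text{for }s\in\{\gamma,1\},\ \rho>0,\ x\in\R^d.
\end{equation}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. For $e\in\{\pm e_1,\dots,\pm e_d\}$ and $f\in L^2(\mu)$, define
$$
k_e(x,y):=e\cdot\nabla_1\E(y,x),\qquad P_ef(x):=\int k_e(x,y)f(y)\,d\mu(y)\quad\text{for }x\notin\supp(f\mu).
$$
The function $P_ef$ is defined Lebesgue almost everywhere and is locally integrable. By \eqref{eq:CZ}, the kernel $k_e$ is regular in its \emph{first} variable.

The truncations of $P_e$ are the adjoints of $e\cdot T^V_{A,\mu,t}$, so they are uniformly bounded on $L^2(\mu)$. Along a sequence $t\to0$, the same for every $e$, they converge in the weak operator topology to bounded operators $K_e$. Clearly $K_{-e}=-K_e$ and
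\begin{equation}\label{eq:Off}
K_ef=P_ef\qquad\mu\text{-a.e. outside }\supp(f\mu).
\end{equation}
If $f$ vanishes outside a set $E\subset F$, then symmetrising the truncated integrals and using \eqref{eq:Anti} and \eqref{eq:Weak} gives
\begin{equation}\label{eq:Form}
|\langle K_ef,f\rangle|\lesssim\iint_{E\times E}\frac{f(x)^2+f(y)^2}{|x-y|^{n-\gamma}}\,d\mu(x)\,d\mu(y)\lesssim(\diam E)^\gamma\|f\|^2.
\end{equation}
When $e$ is fixed, we omit it from the notation.

\subsection{Low Density Balls}

The vanishing of the lower density is used only to prove the following proposition.

\begin{prop}\label{prop:Key}
Fix $e$ and $\eps>0$. Let $E\subset F$ be a compact set with $\mu(E)>0$ such that $|\langle Ku,u\rangle|\leq\frac\eps2\|u\|^2$ for every $u\in L^2(\mu)$ vanishing outside $E$. Then there is $f\geq0$ in $L^2(\mu)$, vanishing outside $E$, such that
$$
Kf+\eps f\geq1\quad\mu\text{-a.e. on }E,\qquad Pf\leq1\quad\text{on }\R^d\setminus E.
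$$
\end{prop}

We first select balls that have low density and thin boundaries.

\begin{lem}\label{lem:Balls}
Let $0<\delta<\min\{\tau,\frac12\}$. For $\mu$-almost every $x$ there are arbitrarily small $r>0$ such that
\begin{equation}\label{eq:Balls}
\mu(B(x,tr))\leq t^n\mu(B(x,r))\ \text{ for }1\leq t\leq2,\qquad
\int\frac{r\,d\mu(y)}{(r+|x-y|)^d}\lesssim\delta.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:Red}, we can choose an arbitrarily small $s$ with $\theta(x,s)\leq\delta^{n+1}$, and then $r:=\sup\{t\leq s:\theta(x,t)>\delta\}$ is positive. We have $\delta r^n\leq\mu(B(x,r))\leq\delta^{n+1}s^n$, so $r\leq\delta s$. Hence $\theta(x,t)\leq\delta\leq\theta(x,r)$ for $r<t\leq r/\delta$, which gives the first estimate. The integral is at most $d\int_r^\infty\theta(x,t)\,rt^{-2}\,dt\leq d(1+c_0)\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Key}]
Let $\eta\in(0,\frac13)$ be small. The implicit constants below do not depend on $\eta$. Apply Lemma~\ref{lem:Balls} with $\delta=\eta^d$, followed by Theorem~\ref{thm:Measure}(1). This gives finitely many balls $B_i=B(x_i,r_i)$, with $x_i\in E$ and $r_i\leq\eta$, which satisfy \eqref{eq:Balls} and whose dilates $(1+2\eta)\overline{B_i}$ are disjoint and cover all of $E$ except for a set of measure at most $\eta$. Put $S_i:=E\cap B_i$ and $S:=\bigcup_iS_i$. The first estimate in \eqref{eq:Balls} gives
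\begin{equation}\label{eq:Cover}
\mu(E\setminus S)\leq\eta+\big((1+3\eta)^n-1\big)\mu(F)\lesssim\eta.
\end{equation}

\emph{Step 1: the error operator.} Let $p_i(y):=r_i(r_i+|y-x_i|)^{-d}$. If $x$ lies on the sphere $\partial((1+\eta)B_i)$, and if $z\in S_i$ and $y\in S$, then
\begin{equation}\label{eq:Osc}
|k(x,y)-\one_{S\setminus S_i}(y)k(z,y)|\leq C_1\eta^{-n}p_i(y).
\end{equation}
For $y\notin8B_i$ this is the second estimate in \eqref{eq:CZ}. For $y\in8B_i$ it follows from the first, since $\dist(x,S)$ and $\dist(z,S\setminus S_i)$ are at least $\eta r_i$. Define
$$
Qu:=C_1\eta^{-n}\sum_i\one_{S_i}\int p_iu\,d\mu.
$$
For $z\in S_i$, the function $p_i$ is comparable to $r_i(r_i+|\cdot-z|)^{-d}$, which is radially decreasing about $z$. Therefore
$$
\int p_i|u|\,d\mu\lesssim M_\mu u(z)\int p_i\,d\mu\lesssim\eta^dM_\mu u(z).
$$
As $d=n+1$, Theorem~\ref{thm:Measure}(2) shows that $\|Q\|\lesssim\eta$.

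\emph{Step 2: the complementarity problem.} For small $\eta$, the operator $G:=\one_S(K+\eps+Q)$ on $L^2(\mu|_S)$ satisfies $\langle Gu,u\rangle\geq\frac\eps4\|u\|^2$. Lemma~\ref{lem:LCP} provides $f\geq0$, vanishing outside $S$, with $\|f\|\leq4\eps^{-1}\mu(E)^{1/2}$ and
\begin{equation}\label{eq:LCP}
(K+\eps+Q)f\geq1\quad\mu\text{-a.e. on }S,\quad\text{with equality where }f>0.
\end{equation}
Suppose that $f_i:=f\one_{S_i}$ is non-zero in $L^2(\mu)$, and let $x\in\partial((1+\eta)B_i)$. By \eqref{eq:Osc} and \eqref{eq:Off}, we have $Pf(x)\leq K(f-f_i)+Qf$ almost everywhere on $S_i$. Since $\langle(K+\eps)f_i,f_i\rangle\geq0$, it follows that
$$
Pf(x)\int f_i\,d\mu\leq\langle K(f-f_i)+Qf,f_i\rangle\leq\langle(K+\eps+Q)f,f_i\rangle=\int f_i\,d\mu.
$$
Thus $Pf\leq1$ on the boundary of $D:=\bigcup_{f_i\neq0}(1+\eta)\overline{B_i}$. The measure $f\mu$ is supported in the interior of $D$, so Lemma~\ref{lem:Max} gives
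\begin{equation}\label{eq:Upper}
Pf(x)\leq1\qquad\text{whenever }\dist(x,E)>2\eta.
\end{equation}

\emph{Step 3: the limit.} Write $f^\eta$, $S^\eta$ and $Q^\eta$ for the objects just constructed. Along a sequence $\eta\to0$, the functions $f^\eta$ converge weakly in $L^2(\mu)$ to some $f\geq0$ that vanishes outside $E$. For $x\notin E$ the function $k(x,\cdot)$ is bounded on $E$, so \eqref{eq:Upper} yields $Pf(x)\leq1$. If $u\geq0$ is in $L^2(\mu)$, then \eqref{eq:LCP} gives
$$
\big\langle(K+\eps+Q^\eta)f^\eta-1,\,u\one_{S^\eta}\big\rangle\geq0.
$$
Here $Q^\eta f^\eta\to0$ in norm, and $u\one_{S^\eta}\to u\one_E$ in norm by \eqref{eq:Cover}. Hence $\langle Kf+\eps f-1,u\one_E\rangle\geq0$, as required.
\end{proof}

\subsection{High Density Balls}

Let $H(x)$ be the set of rational $r\in(0,1)$ with $\theta(x,r)>\tau$. By \eqref{eq:Red}, this set accumulates at $0$ for $\mu$-almost every $x$. At these points we measure the jump from $K_e1$ to $P_e1$ by the $\mu$-measurable function
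$$
J_e(x):=\limsup_{r\to0,\ r\in H(x)}\ \fint_{B(x,2r)}\big(P_e1(y)-K_e1(x)\big)_+\,dy.
$$
The equation for $\E$ forces a jump in at least one direction.

\begin{lem}\label{lem:Jump}
For $\mu$-almost every $x$ we have $\sum_eJ_e(x)>0$.
\end{lem}

\begin{proof}
On $B(0,R)\setminus F$, put
$$
U(y):=\int\E(y,z)\,d\mu(z),\qquad W(y):=\int\nabla_1\E(y,z)\,d\mu(z).
$$
The function $U$ is bounded by \eqref{eq:Weak}. The vector field $h:=W+(P_{e_j}1)_{j=1}^d$ is the integral of the kernel in \eqref{eq:Anti} against $\mu$. That kernel is continuous off the diagonal, and by \eqref{eq:Weak} the region $|y-z|\leq\rho$ contributes $O(\rho^\gamma)$ uniformly. So $h$ extends continuously to $B(0,R)$. Fix $x\in F$ and set $b:=h(x)-(K_{e_j}1(x))_{j=1}^d$. Then
\begin{equation}\label{eq:W}
|W(y)-b|\leq|h(y)-h(x)|+\sum_e\big(P_e1(y)-K_e1(x)\big)_+.
\end{equation}

Let $B=B(x,r)$, and choose $\phi\in C_c^\infty(2B)$ with $\one_B\leq\phi\leq1$ and $|\nabla\phi|\lesssim1/r$. Integrate \eqref{eq:Fund} against $\mu$ and use $\int A(x)b\cdot\nabla\phi=0$ to obtain
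\begin{align*}
\mu(B)\leq\int\phi\,d\mu&=\int A(W-b)\cdot\nabla\phi+\int(A-A(x))b\cdot\nabla\phi+\int VU\phi\\
&\lesssim r^n\Big(\fint_{2B}|W-b|+|b|r^\alpha+r^{1-d/p}\Big).
\end{align*}
Divide by $r^n$ and let $r\to0$ in $H(x)$. By \eqref{eq:W}, this gives $\tau\lesssim\sum_eJ_e(x)$.
\end{proof}

The last lemma says that a function which vanishes at a Lebesgue point makes no contribution to the jump there.

\begin{lem}\label{lem:Local}
Fix $e$. Suppose that $x\in F$, that $H(x)$ accumulates at $0$, and that $g\in L^2(\mu)$ satisfies $\fint_{B(x,t)}g^2\,d\mu\to0$ as $t\to0$. Then
$$
\lim_{r\to0,\ r\in H(x)}\ \fint_{B(x,2r)}\Big|Pg(y)-\fint_{B(x,r)}Kg\,d\mu\Big|\,dy=0.
$$
\end{lem}

\begin{proof}
Let $\omega(t):=(t^{-n}\int_{B(x,t)}g^2\,d\mu)^{1/2}$. By \eqref{eq:Red}, $\omega$ is bounded, $\omega(t)\to0$ as $t\to0$, and $\int_{B(x,t)}|g|\,d\mu\lesssim t^n\omega(t)$. For $r\in H(x)$ and $B=B(x,r)$, write $g=g_1+g_2$ with $g_1:=g\one_{8B}$. The size estimate in \eqref{eq:CZ} and the boundedness of $K$ give
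$$
\fint_{2B}|Pg_1|\,dy+\fint_B|Kg_1|\,d\mu\lesssim r^{-n}\int|g_1|\,d\mu+\frac{\|g_1\|}{(\tau r^n)^{1/2}}\lesssim\omega(8r).
$$
Also $Kg_2=Pg_2$ $\mu$-almost everywhere on $B$, and for $y\in2B$ the smoothness estimate in \eqref{eq:CZ} gives
$$
|Pg_2(y)-Pg_2(x)|\lesssim\int_{\R^d\setminus8B}\frac{r|g(z)|}{|x-z|^d}\,d\mu(z)\lesssim\sum_{j\geq4}2^{-j}\omega(2^jr).
$$
Both bounds tend to $0$ with $r$.
\end{proof}

\subsection{The Contradiction}

By Lemma~\ref{lem:Jump}, there are a direction $e$, a number $\eps>0$ and a compact set $E\subset F$ of positive measure such that
\begin{equation}\label{eq:Big}
J_e>\eps\quad\text{on }E.
\end{equation}
Pass to a compact subset of positive measure and sufficiently small diameter. By \eqref{eq:Form}, Proposition~\ref{prop:Key} then applies to $E$. The function $f$ that it provides is non-zero, because $Kf+\eps f\geq1$ almost everywhere on $E$. We can therefore choose a Lebesgue point $x\in E$ of $f$, $Kf$ and $K1$ at which
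$$
f(x)>0\qquad\text{and}\qquad Kf(x)\geq1-\eps f(x).
$$
Put $g:=f-f(x)$ and $\ell:=Kf(x)-f(x)K1(x)$. Then $\fint_{B(x,r)}Kg\,d\mu\to\ell$, so Lemma~\ref{lem:Local} shows that $\fint_{B(x,2r)}|Pg-\ell|\,dy\to0$ as $r\to0$ in $H(x)$. For every $y\notin F$ we have $Pf(y)\leq1$, and hence
\begin{align*}
f(x)\big(P1(y)-K1(x)\big)&=Pf(y)-Kf(x)-\big(Pg(y)-\ell\big)\\
&\leq\eps f(x)+|Pg(y)-\ell|.
\end{align*}
Take positive parts, average over $B(x,2r)$, and divide by $f(x)$. Since $F$ has Lebesgue measure zero, letting $r\to0$ in $H(x)$ gives $J_e(x)\leq\eps$. This contradicts \eqref{eq:Big} and proves Theorem~\ref{thm:Main}. \qed

\begin{thebibliography}{99}

\bibitem{BMR} J. Bailey, A. J. Morris and M. C. Reguera, \emph{Unboundedness of potential dependent Riesz transforms for totally irregular measures}, J. Math. Anal. Appl. \textbf{494} (2021), 124570; arXiv:2001.05526.

\bibitem{CMT} J. M. Conde-Alonso, M. Mourgoglou and X. Tolsa, \emph{Failure of $L^2$ boundedness of gradients of single layer potentials for measures with zero low density}, Math. Ann. \textbf{373} (2019), 253--285.

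\bibitem{DHM} B. Davey, J. Hill and S. Mayboroda, \emph{Fundamental matrices and Green matrices for non-homogeneous elliptic systems}, Publ. Mat. \textbf{62} (2018), 537--614.

\bibitem{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. \textbf{122} (2014), 1--23.

\bibitem{Gehring} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. \textbf{124} (2007), 139--172.

\bibitem{JN} B. Jaye and F. Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators}, arXiv:1309.6661.

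\bibitem{KS} C. E. Kenig and Z. Shen, \emph{Layer potential methods for elliptic homogenization problems}, Comm. Pure Appl. Math. \textbf{64} (2011), 1--44.

\bibitem{LS} J.-L. Lions and G. Stampacchia, \emph{Variational inequalities}, Comm. Pure Appl. Math. \textbf{20} (1967), 493--519.

\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MMV} P. Mattila, M. S. Melnikov and J. Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. (2) \textbf{144} (1996), 127--136.

\bibitem{MV} P. Mattila and J. Verdera, \emph{Convergence of singular integrals with general measures}, J. Eur. Math. Soc. \textbf{11} (2009), 257--271.

\bibitem{MMPT} A. Molero, M. Mourgoglou, C. Puliatti and X. Tolsa, \emph{$L^2$-boundedness of gradients of single layer potentials for elliptic operators with coefficients of Dini mean oscillation-type}, arXiv:2112.07332.

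\bibitem{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. \textbf{213} (2014), 237--321.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Tolsa} X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem for Lipschitz harmonic functions}, arXiv:2106.00680.

\end{thebibliography}

\end{document}
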